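\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs,amsthm}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\saf}{SAF}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rema}{Remark}
\newtheorem{exam}{Example}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\title[Interval exchanges with prescribed absolute periods]{Unique ergodicity of interval exchange transformations with prescribed absolute periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dynnikov and Skripchenko, following Weiss, proved that unique ergodicity is generic among interval exchange transformations obeying given integral linear restrictions. They assumed that the restrictions are poor (contain no Lagrangian subspace) and that one stays near a uniquely ergodic transformation. We remove both assumptions when the suspension has only simple saddles and the restrictions involve only absolute periods. In fact, the absolute periods can be frozen at arbitrary values: for almost every choice of the relative periods, every minimal component is uniquely ergodic. If the SAF invariant is not zero, almost every minimal transformation with these absolute periods is stably minimal.
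\end{abstract}

\maketitle

\section{Introduction}
An interval exchange transformation is a one-to-one piecewise translation of an interval. Its continuous parameters are the lengths of the pieces. We ask what remains of its generic behavior when these lengths are tied by linear relations.

\begin{defi}
For an irreducible permutation $\pi\in S_n$, let $\langle\,,\rangle_\pi$ be the skew-symmetric form on $\mathbb R^n$ such that, for $i<j$, the value $\langle\mathbf e_i,\mathbf e_j\rangle_\pi$ is $1$ if $\pi^{-1}(i)>\pi^{-1}(j)$ and $0$ otherwise. For $\mathbf a\in\mathbb R^n_{>0}$, cut $[0,\sum a_i)$ into consecutive subintervals of lengths $a_i$. \emph{The interval exchange transformation} $T_{\pi,\mathbf a}$ shifts the $i$th subinterval by $\langle\mathbf e_i,\mathbf a\rangle_\pi$.
\end{defi}

The interval splits into finitely many invariant sets, each a finite union of intervals, on which either all orbits are periodic or all are dense. Those of the second kind are \emph{the minimal components}. M.\,Keane~\cite{k75} proved that rationally independent lengths give a minimal transformation. H.\,Masur~\cite{m82} and W.\,Veech~\cite{v82} proved that almost all lengths give a uniquely ergodic one. Minimality alone does not imply unique ergodicity~\cite{v69,k77}, although it does when the lengths have rank two over $\mathbb Q$~\cite{b88}.

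I.\,Dynnikov and A.\,Skripchenko~\cite{ds} studied families in which $\mathbf a$ ranges over a rational subspace. They call the restrictions defining the subspace \emph{rich} if it is isotropic and \emph{poor} otherwise. Suppose a transformation is minimal and uniquely ergodic and the set of all its restrictions is poor. They prove that generic nearby members of its family are minimal and, by an argument of B.\,Weiss, that almost all of them are uniquely ergodic \cite[Theorems 1 and 2]{ds}. They conjecture that unique ergodicity of the initial transformation is not needed \cite[Conjecture 1]{ds}. Neither theorem covers rich restrictions.

The second theorem rests on the work of S.\,Kerckhoff, H.\,Masur and J.\,Smillie~\cite{kms} and of Y.\,Minsky and B.\,Weiss~\cite{mw14}; see also~\cite{r19}. In this approach one moves $\mathbf a$ along a line that lifts to a horocycle, and the direction $\mathbf b$ of such a line satisfies $\langle\mathbf a,\mathbf b\rangle_\pi\ne0$. A rich family has no such direction. Neither has the family obtained by moving $\mathbf a$ parallel to the kernel of $\langle\,,\rangle_\pi$, which we call \emph{the rel leaf} of $\mathbf a$. Along a rel leaf the break points move, while the translations, and all absolute periods of the suspension, stay fixed.

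\begin{exam}\label{five}
Let $\pi(i)=6-i$, $n=5$. The suspension has genus two and two simple saddles. The rel leaves are the segments in the direction $(1,-1,1,-1,1)$.
\end{exam}

Dynamics along rel leaves can be very irregular. C.\,McMullen~\cite{mcm} found infinite cascades of bifurcations in them, and P.\,Hooper and B.\,Weiss~\cite{hw} found one in which a uniquely ergodic point is surrounded by periodic ones. Veech's skew products~\cite{v69} fill rel leaves made of branched covers of a torus. Unique ergodicity of branched covers of translation surfaces is studied further in~\cite{bs}.

We prove that the Masur--Veech theorem holds in \emph{every} rel leaf, provided that all saddles are simple: at almost every point of the leaf, every minimal component is uniquely ergodic (Theorem~\ref{main}). No arithmetic condition is put on the absolute periods, which may be rationally dependent or Liouville. In Example~\ref{five}, almost every minimal transformation on each of the segments is uniquely ergodic.

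For simple saddles and restrictions on absolute periods, this has two consequences.
\begin{enumerate}
\item Theorem~2 of \cite{ds} holds in the whole family, for all minimal components, whether the restrictions are poor or rich (Theorem~\ref{restr}).
\item In the poor case, the stability of minimality conjectured in \cite{ds} holds at almost every minimal point of each rel leaf (Theorem~\ref{stable}).
\end{enumerate}

The statement for leaves is sharp in two ways. It fails for multiple saddles, and the exceptional set can have full Hausdorff dimension in a leaf. We do not prove the most general statement one could hope for, that almost every minimal transformation is uniquely ergodic for \emph{all} permutations and \emph{all} integral restrictions. Our method needs the saddles to be simple and to move independently.

The proof does not use the Teichm\"uller flow. We cover the interval by boundedly many thin towers of definite area, in the spirit of M.\,Boshernitzan's criterion~\cite{b85}. A near connection between two different saddles is unlikely, because the saddles move independently. We exclude it by comparing sets of parameters, as is done in \cite{kms,mw02}. A near connection from a saddle to itself cannot be excluded, since its defect is an absolute period. The main point is that at a simple saddle such a loop lets orbits through a narrow gate, and moving the saddle puts this gate in general position.

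Section~\ref{prelim} contains the definitions and a criterion for unique ergodicity. In Section~\ref{results} we state the theorems and reduce them to a proposition on circle exchanges. Section~\ref{gatesec} studies the moving gate, and Section~\ref{coversec} proves the proposition. Section~\ref{examples} gives the examples showing sharpness.

\section{Preliminaries}\label{prelim}

\subsection{Suspension surface and restrictions}
We recall some facts from \cite[Section 2]{ds}; see also~\cite{vi}. The map $T_{\pi,\mathbf a}$ is the first return map of the foliation defined by a closed $1$-form $\omega$ on a closed oriented surface $\Sigma$. This surface has a finite set $S$ of saddles and marked regular points, and $\mathbf a$ is the class of $\omega$ in $H^1(\Sigma,S;\mathbb R)\cong\mathbb R^n$. Integrals of $\omega$ over closed curves are its \emph{absolute periods}. The kernel $\mathscr K$ of $\langle\,,\rangle_\pi$ consists of the classes with zero absolute periods, that is, of the coboundaries of functions on $S$.

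\begin{defi}
\emph{The rel leaf} of $\mathbf a$ is $(\mathbf a+\mathscr K)\cap\mathbb R^n_{>0}$, with its Lebesgue measure. The permutation $\pi$ is \emph{simple} if every saddle has exactly four separatrices.
\end{defi}

A \emph{restriction space} is a subspace $\mathscr R\subset H_1(\Sigma,S;\mathbb R)$ spanned by integral classes. It is \emph{rich} if its annihilator is isotropic, and \emph{poor} otherwise. We call it \emph{absolute} if $\mathscr R\subset H_1(\Sigma;\mathbb R)$, or equivalently if its annihilator contains $\mathscr K$.

The span of all integral classes vanishing on $\mathbf a$ is denoted by $\mathscr R(\mathbf a)$. A minimal $T_{\pi,\mathbf a}$ is \emph{stably minimal} if $T_{\pi,\mathbf b}$ is minimal for all $\mathbf b$ near $\mathbf a$ with $\mathscr R(\mathbf b)=\mathscr R(\mathbf a)$. The Sah--Arnoux--Fathi invariant is $\saf(T_{\pi,\mathbf a})=\sum_ia_i\wedge_{\mathbb Q}\langle\mathbf e_i,\mathbf a\rangle_\pi$. It is constant on rel leaves.

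\begin{prop}[{\cite[Proposition 2 and Theorem 1]{ds}}]\label{known}
The space $\mathscr R(\mathbf a)$ is poor if and only if $\saf(T_{\pi,\mathbf a})\ne0$. If this is so and $T_{\pi,\mathbf a}$ is minimal and uniquely ergodic, then it is stably minimal.
\end{prop}

\subsection{Circle exchanges with moving saddles}\label{families}
Let $T$ be a bijection of a circle that is a rotation on each of the arcs cut out by $2k$ distinct \emph{break points} $b_1,b_1',\dots,b_k,b_k'$. Suppose that
\begin{equation}\label{match}
T(b_p+0)=T(b_p'-0),\qquad T(b_p'+0)=T(b_p-0),\qquad p=1,\dots,k.
\end{equation}
Move $b_p$ and $b_p'$ by the same amount $r_p$, without collisions, and keep all rotation angles. By \eqref{match} the result $T_r$ is again a bijection. We call $(T_r)$ \emph{a Morse family}. Decreasing $r_p$ by a small $t$ amounts to precomposing the map with the translations that swap $[b_p-t,b_p)$ and $[b_p'-t,b_p')$.

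\subsection{Towers}
We write $|X|$ for Lebesgue measure and $B(x,\rho)=(x-\rho,x+\rho)$. Endpoints of intervals are disregarded when they do not matter.

Let $T$ be an exchange of intervals or arcs. \emph{A tower} is a sequence of disjoint open intervals $Z_0,\dots,Z_{h-1}$, its \emph{levels}, such that for $j<h-1$ the level $Z_j$ contains no break point and $TZ_j=Z_{j+1}$. Its \emph{bottom} is $Z_0$, its \emph{top} is $Z_{h-1}$, its \emph{width} is $|Z_0|$ and its \emph{area} is $h|Z_0|$. Since $T$ is injective, the levels are disjoint as soon as no other level meets the bottom, or no other level meets the top.

The first return map to a finite union of intervals is an interval exchange. The number of its intervals is bounded in terms of the numbers of break points and of given intervals. The excursions from them are disjoint towers, which fill the space if $T$ is minimal.

\begin{lemm}\label{criterion}
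Let $T$ be a minimal circle exchange and $c>0$. Suppose that for every $w>0$ there are towers $S_0,S_1,\dots,S_m$ of width at most $w$, with $m\leqslant1/c$, such that $S_1,\dots,S_m$ cover the circle up to finitely many points and $|S_i\cap S_0|\geqslant c$ for all $i$. Then $T$ is uniquely ergodic.
\end{lemm}

\begin{proof}
Let $\psi$ be continuous, $\psi_l$ its average over $l$ iterates, and $\bar\psi=\limsup\psi_l$. For a tower $S$ with $h$ levels and bottom $Z_0$, let $A(S)$ be the mean of $\psi$ over the midpoints of the levels. We have $|h\psi_h-\sum_{j<h}\psi_l\circ T^j|\leqslant2l\|\psi\|_\infty$. Hence, for any invariant probability measure $\nu$,
$$\int_S|\bar\psi-A(S)|\,d\nu\leqslant\int|\bar\psi-\psi_l|\,d\nu+2l\|\psi\|_\infty\,\nu(Z_0)+\sup_{|x-y|\leqslant w}|\psi(x)-\psi(y)|.$$
As $\nu$ has no atoms, the left side tends to $0$ with $w$, uniformly in $S$. For Lebesgue measure this gives $A(S_i)-A(S_0)\to0$. For arbitrary $\nu$ it then gives $\int\psi\,d\nu-A(S_0)\to0$. So $\int\psi\,d\nu$ does not depend on $\nu$.
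\end{proof}

\section{Unique ergodicity in rel leaves}\label{results}

\begin{theo}\label{main}
Let $\pi$ be simple and let $\mathbf a\in\mathbb R^n_{>0}$ be arbitrary. Then, for almost every $\mathbf b$ in the rel leaf of $\mathbf a$, every minimal component of $T_{\pi,\mathbf b}$ is uniquely ergodic.
\end{theo}

\begin{theo}\label{restr}
Let $\pi$ be simple and let $\mathscr R$ be an absolute restriction space, rich or poor. Then, for almost every positive $\mathbf a$ in the annihilator of $\mathscr R$, every minimal component of $T_{\pi,\mathbf a}$ is uniquely ergodic.
\end{theo}

\begin{theo}\label{stable}
Let $\pi$ be simple and $\saf(T_{\pi,\mathbf a})\ne0$. Then almost every minimal transformation in the rel leaf of $\mathbf a$ is stably minimal. The minimal transformations form an open subset of the leaf, up to a set of measure zero.
\end{theo}

All three follow from the next statement, which is proved in Section~\ref{coversec}.

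\begin{prop}\label{circle}
In any Morse family, the set of $r$ for which $T_r$ is minimal and not uniquely ergodic has measure zero.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main}]
The integral of $\omega$ along a path joining two distinct points of $S$ is a non-constant affine function on the leaf. So, for almost every $\mathbf b$, no separatrix joins distinct points of $S$. Take such a $\mathbf b$, a minimal component of the foliation, and a closed transversal $\gamma$ in its interior that avoids $S$. The first return map to $\gamma$ is a minimal circle exchange. It is uniquely ergodic if and only if the component is.

A saddle with a separatrix loop causes no discontinuity of this map. Indeed, the leaves on one side of its other incoming separatrix go around the loop and rejoin those on the other side. A saddle in the component without a loop gives two break points $b_p,b_p'$ satisfying \eqref{match}. If there is no such saddle, the map is an irrational rotation. Otherwise it belongs to a Morse family.

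The length of $\gamma$, the rotation angles and the differences $b_p'-b_p$ are absolute periods. So only countably many Morse families arise from the given leaf. The difference $b_p-b_1$ is the integral of $\omega$ along a path joining the two saddles. For each of the countably many choices of saddles and homology classes of paths, these differences define a surjective affine map on $\mathbf a+\mathscr K$. Moving all break points by the same amount only conjugates $T_r$. Thus, by Proposition~\ref{circle}, the exceptional $\mathbf b$ lie in countably many null sets.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{restr} and \ref{stable}]
The family in Theorem~\ref{restr} is a union of rel leaves. Its exceptional set is Borel, since the decomposition into components and the uniform convergence of Birkhoff averages are described by countably many linear inequalities on $\mathbf a$. So Theorem~\ref{restr} follows from Theorem~\ref{main} and Fubini's theorem.

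The first claim of Theorem~\ref{stable} follows from Theorem~\ref{main} and Proposition~\ref{known}. The second follows from the first, because almost all $\mathbf b$ in the leaf have the same $\mathscr R(\mathbf b)$, spanned by the integral absolute cycles vanishing on $\mathbf a$.
\end{proof}

\section{Interval exchanges with a moving gate}\label{gatesec}

Let $F$ be an exchange of at most $n$ intervals of $[0,1)$ and let $0<f<1$. For $s\in(f,1)$ we call $[s-f,s)$ \emph{the gate}. Let $\sigma_s$ be the identity on $[s,1)$, the shift by $-f$ on $[f,s)$, and, on $[0,f)$, the bijection onto the gate that preserves residues modulo $f$. Put $F_s=\sigma_s\circ F$.

Let $D$ consist of $F^{-1}(f)$ and the endpoints of the intervals of $F$, so that it has at most $n+2$ points. As break points of $F_s$ we count the points of $D$, the point $F^{-1}(s)$, and all points of $F^{-1}[0,f)$. The last set is within distance $f$ of $D$.

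\begin{defi}
The parameter $s$ is \emph{$\delta$-good} if the gate is the bottom of an $F_s$-tower of area at least $\delta$, or is cut into the bottoms of two such towers by a point whose orbit reaches $F^{-1}(s)$ below the tops of both.
\end{defi}

\begin{prop}\label{gate}
For all $n$ and $\varepsilon>0$ there is $\delta>0$ such that, whatever $F$ and $f$ are, the set of $s$ for which $F_s$ is minimal and $s$ is not $\delta$-good has measure at most $\varepsilon$.
\end{prop}

For a fixed map, a typical interval of length $f$ avoids the break points for $\delta/f$ steps by a union bound. The difficulty is that here the map changes with the interval.

\begin{proof}
We write $C$ for constants depending only on $n$. It suffices to get the bound $C\varepsilon$ for small $\varepsilon$. The gate itself is a tower of area $f$, so we may assume that $f$ is small in terms of $n$ and $\varepsilon$. We consider only $s$ with $F_s$ minimal. Put
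$$\eta=\varepsilon^2/10,\qquad\kappa=3^{-2n-5},\qquad N=\bigl\lfloor\tfrac12\sqrt{\eta/f}\bigr\rfloor,$$
and fix $M$ with $M^{-\kappa}\leqslant\min(10^{-3},\varepsilon\eta)$. Let $w\in[10f,Kf]$. The constant $K=K(n,\varepsilon)$ and the value of $w$ will be chosen at the end.

\begin{lemm}\label{frozen}
For $s$ outside a set of measure $C\varepsilon$ there are $R>0$ and $h\leqslant N+1$, with $hR\geqslant\eta$, such that the sets $F_s^jB(s,R)$ are disjoint for $0\leqslant j<h$, and are at distance at least $8R$ from $D$ for $0\leqslant j\leqslant N$.
\end{lemm}

\begin{proof}
Cut $[0,1)$ at the points of $F^{-j}D$, $0\leqslant j\leqslant N$. All but $C$ of the resulting atoms are mapped by $F$ onto atoms, and every atom becomes adjacent to $D$ within $N$ steps. So the atoms form at most $C$ towers for $F$, each with at most $N+1$ levels.

Let $A$ be the atom containing $s$ and $h$ the number of levels from $A$ to the top of its tower. Put $R=\dist(s,\partial A)/10$. Outside a set of measure $C\varepsilon$ we have $h|A|\geqslant\varepsilon$ and $10R\geqslant\varepsilon|A|$. Then $hR\geqslant\eta$ and $Nf\leqslant R$. By induction, $|F_s^jx-F^js|\leqslant R+jf\leqslant2R$ for $x\in B(s,R)$ and $j\leqslant N$. The claims follow.
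\end{proof}

Note that $R\geqslant\eta/(N+1)>Mw$ for small $f$. Let $Y$ be the open $w$-neighborhood of $D$. \emph{A run} is a maximal segment of an $F_s$-orbit that avoids $Y$. Runs are finite by minimality.

\begin{lemm}\label{runs}
For $s$ outside a further set of measure $C\varepsilon$, every run that meets $B(s,R)$ also meets $B(s,Mw)$.
\end{lemm}

\begin{proof}
Suppose a run $(x_j)_{-a<j<b}$ violates this. Number it so that $x_0$ is its point closest to $s$; the adjacent orbit points $x_{-a},x_b$ lie in $Y$. Choose $G=2^lw$ with $G/2<|x_0-s|\leqslant G$, so that $2^l\geqslant M$. We assume $x_0<s$. In the other case, exchange left and right below.

\emph{Records.} For $-a<j<b$, let $d_j$ be the distance from $x_j$ to the next point of $D$ on its right. If $d\leqslant\min(d_j,G/4)$, then $(x_j,x_j+d)$ contains no break point. For $F^{-1}(s)$ this holds because $|x_{j+1}-s|>G/2$.

Call a value $d_j\leqslant G/4$ \emph{a record} if it is smaller than all $d_i$ with $0\leqslant i<j$ (when $j\geqslant0$) or with $j<i<0$ (when $j<0$). Two records $d_j<d_i$ in the same time direction are never measured to the same point of $D$. Otherwise $x_j\in(x_i,x_i+d_i)$. Transporting this interval to time $0$ would give $x_{j-i}=x_0+d_i-d_j$, a point of the run closer to $s$.

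So there are at most $2n+4$ records. Hence one of the numbers $\lambda=(w/G)^{\kappa3^i}$, $0\leqslant i\leqslant2n+4$, is such that no record lies in $(g',g]$, where
$$g=\lambda G,\qquad g'=\lambda^3G.$$
Note that $g'\geqslant w$ and $\lambda\leqslant2^{-\kappa l}\leqslant10^{-3}$.

\emph{A tower.} Let $j_+$ be the least $j\geqslant0$ with $j=b$ or $d_j\leqslant g$. Let $j_-$ be the greatest $j<0$ with $j=-a$ or $d_j\leqslant g$. Each of $x_{j_\pm}$ lies in $Y$ or has a point of $D$ within $g'$ on its right. The intervals $(x_j,x_j+g)$, $j_-<j\leqslant j_+$, are mapped one to the next by translations.

The points $x_j$, $j_-<j\leqslant j_+$, are at least $g/2$ apart. Indeed, let $x_j=x_i+\theta$ with $0<\theta<g/2$. Follow both orbits forward if $j>i$ and backward if $j<i$. We find that $x_{j_+}$ or $x_{j_-}$ equals $x_{i'}+\theta$ with $j_-<i'<j_+$. But such a point is outside $Y$ and has no point of $D$ within $g/2$ on its right.

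By Lemma~\ref{frozen} we have $j_+>N$. Therefore $g\leqslant2/N$, and
\begin{equation}\label{gbound}
g^2/f\leqslant20/\eta.
\end{equation}

The point $x_{j_-+1}$ is not in the gate. So it is within $2g'$ of a one-sided limit $\tilde d$ of $F$ at a point of $D$. The point $x_{j_+}$ is within $g'$ of some $d\in D$. Consequently the $F_s$-orbit of the point $y_1=\tilde d+g/4$ has an initial segment $y_1,\dots,y_m$ such that:
\begin{enumerate}
\item its points are at least $g/2$ apart, and $\dist(y_j,D)\geqslant g/5$ for $j<m$;
\item $|y_m-d-g/4|\leqslant3g'$;
\item some $y_j$ is within $2G$ of $s$.
\end{enumerate}
Fix $G,\lambda,\tilde d,d$ satisfying \eqref{gbound}, and let $E$ be the set of $s$ for which such a segment exists. The starting point $y_1$ does not depend on $s$.

\emph{The measure of $E$.} Let $s<s'$ be in $E$, with $s'-s\leqslant g^2/(1000f)$, and let $y_j'$ be the $F_{s'}$-orbit of $y_1$. As long as $0\leqslant y_j-y_j'\leqslant g/100$, each step increases this difference by $0$ or $f$. It increases at every step with $y_{j+1}\in[s,s')$, and only at steps with $y_{j+1}\in[s,s'+g/100]$. By (1) there are at most $g/(500f)+2$ steps of the latter kind. Hence $0\leqslant y_j-y_j'\leqslant g/100$ for all $j\leqslant m$.

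By (1) and (2), the segment for $s'$ then has the same length $m$, and $y_m-y_m'\leqslant6g'$. So $[s,s')$ contains at most $6g'/f+1$ of the points $y_j$. By (3), and the same comparison, every point of $E\cap[s,s']$ is within $3G$ of some $y_j$. Thus $|E\cap[s,s']|\leqslant54Gg'/f$. Since $Gg'=\lambda g^2$, we get from \eqref{gbound}
$$|E|\leqslant54\,\frac{Gg'}f\Bigl(1+\frac{1000f}{g^2}\Bigr)\leqslant\frac{C\lambda}\eta\leqslant\frac{C\,2^{-\kappa l}}\eta.$$
For each $l$ there are at most $C$ choices of the other data. Summing over $2^l\geqslant M$ gives $CM^{-\kappa}/\eta\leqslant C\varepsilon$.
\end{proof}

\begin{lemm}\label{dichotomy}
There are $\eta',\eta''>0$, depending only on $n$ and $\varepsilon$, such that each $s$ satisfying the conclusions of Lemmas~\ref{frozen} and \ref{runs} has one of the following properties:
\begin{itemize}
\item[(a)] there is an $F_s$-tower of width $w/4$, with at least $\eta''/w$ levels, whose bottom or top lies in $B(s,2Mw)$;
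\item[(b)] $s$ is an endpoint of an interval of parameters, of which all but a fraction $3\varepsilon$ are $\varepsilon\eta'/(8K)$-good.
\end{itemize}
\end{lemm}

\begin{proof}
Put $B=B(s,Mw)$. The set $\bigcup_{j<h}F_s^jB(s,R)$ has measure at least $2\eta$ and is covered by runs that meet $B$. So one of the first return towers over $B\cup Y$ starts or lands in $B$ and has area at least $\eta'=\eta/C$. Let $u\leqslant2Mw$ be its width.

Read it forward or backward from $B$. We obtain points $x_j=F_s^{\pm j}x_0$, $0\leqslant j<m$, at least $u$ apart, with $mu\geqslant\eta'$, $x_0\in B$ and $x_j\notin B\cup Y$ for $j\geqslant1$. In the backward case $x_0$ is not in the gate. In both cases, one of the two intervals of length $w/4$ with endpoint $x_0$ follows this orbit without being cut.

Put $\eta''=\varepsilon\eta'/(10M)$. Let $p$ be the least $j\geqslant1$ with $|x_j-x_0|<w/4$, or $p=m$ if there is none. If $p\geqslant\eta''/w$, we have (a).

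Otherwise $p<m$. Put $\theta=x_p-x_0$, so that $u\leqslant|\theta|<w/4$. The interval following the orbit overlaps its $p$th image, so $x_{j+p}=x_j+\theta$ whenever $j+p<m$. Let $Z$ be the interval between $x_p$ and $x_{(q-1)p}$, where $q=\lfloor(m-1)/p\rfloor$. Then $\dist(s,Z)\leqslant2Mw$ and
$$|Z|\geqslant\eta'/p-w\geqslant\eta'/(2p)\geqslant5Mw/\varepsilon.$$
For $j\leqslant p$ the map $F_s^{\pm j}$ acts on $Z$ as the translation by $t_j=x_j-x_0$. These iterates of $Z$ avoid $B(s,(M-1)w)$ and stay at distance at least $w/2$ from $D$.

We claim that $|t_j|\geqslant|Z|-|\theta|$ for $0<j<p$. If not, there is $z$ with $z,z+t_j,z+\theta\in Z$. Let $\mathsf u$ and $\mathsf v$ be the words formed by the first $p$ and the first $j$ translations applied to $Z$. The orbit of $z$ shows that $\mathsf{uv}=\mathsf{vu}$. Commuting words are powers of one word \cite[Section 1.3]{lo}. Hence $t_j=j\theta/p$, contrary to the choice of $p$.

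It follows that the intermediate iterates of $Z$ miss the segment joining $s$ to any point of $Z$ that is not within $2w$ of its far end. Now take $s'\in Z$ at distance at least $\varepsilon|Z|$ from the ends of $Z$. Away from these ends, $F_{s'}^p$ acts on $Z$ by
$$x\mapsto x+\theta_1\ \text{ if }x+\theta_1\geqslant s',\qquad x\mapsto x+\theta_1-f\ \text{ otherwise},$$
for some $\theta_1$ with $|\theta_1|\leqslant w/2$.

If $\theta_1>0$, a part of the gate $[s'-f,s')$ of length $\min(f,\theta_1)$ moves to the right in steps of $\theta_1$. If $\theta_1<f$, the rest, of length $\min(f,f-\theta_1)$, moves to the left in steps of $f-\theta_1$. When both parts are present, their common endpoint reaches $F^{-1}(s')$ at time $p-1$. Each part travels a distance at least $\varepsilon|Z|/2$, and its length is at least $1/K$ times its step. So it sweeps out a tower of area at least $p\varepsilon|Z|/(4K)\geqslant\varepsilon\eta'/(8K)$. This gives (b) for the interval from $s$ to the far end of $Z$.
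\end{proof}

We now finish the proof of Proposition~\ref{gate}. Any finite family of intervals has a subfamily with the same union and multiplicity at most two. So the parameters of type (b) that are not $\varepsilon\eta'/(8K)$-good have measure at most $6\varepsilon$. It remains to choose $K$ and $w$ and to treat type (a).

Fix integers $10=L_0<L_1<\dots<L_\nu=L$ with $\nu\geqslant M/\varepsilon$ and $L_{i+1}\geqslant ML_i/\varepsilon$. Let $K$ be a large multiple of $L^3/\varepsilon$. Cut $(f,1)$ into intervals $J=[s_J,s_J+Kf)$, discarding the two end pieces. Let $H$ be the first return map of $F_{s_J}$ to $J$. Let $\Theta_J\subset J$ be the set where the return time is at least $\eta''/(5Kf)$.

Let $D_J$ be the set of endpoints of the intervals of $H$ and of their images. It has at most $C$ points, and the intervals whose excursions pass through $F^{-1}[0,f)$ have length at most $f$. Call $x\in J$ \emph{regular} if $\dist(H^jx,D_J)>10Lf$ for all $|j|\leqslant L+1$. The other points of $J$ have measure at most $CL^2f$.

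For $s\in J$ the maps $F_s$ and $F_{s_J}$ agree outside $F^{-1}(J\cup[0,f))$, and differ by at most $f$ on $F^{-1}J$. So the first $L+1$ excursions of a regular point from $J$ have the same durations for both maps, and each return adds at most $f$ to the distance between the two orbits. The same holds backward, as long as the $F_s$-orbit avoids $F^{-1}[0,f)$.

The sets $X_i=\bigcup_J\bigcup_{|j|\leqslant L_i}H^j\Theta_J$ increase with $i$. Choose $i<\nu$ with $|X_{i+1}|-|X_i|\leqslant1/\nu$, and put
$$w=5Kf/L_{i+1},\qquad X^+=\bigcup_J\bigcup_{0\leqslant j\leqslant2L_i}H^{-j}\Theta_J.$$
Then $X^+\subset X_{i+1}$. Also $H^{L_i}$ maps $X^+$ onto $X_i$, so $|X_{i+1}\setminus X^+|\leqslant\varepsilon/M$. By the choice of $K$, the non-regular points of each $J$ have measure at most $\min(w/100,\varepsilon|J|)$.

Each $X^+\cap J$ consists of at most $CL_i$ intervals. So the parameters within $2Mw$ of some $\partial J$ or of $\partial X^+$ have measure at most $CML_i/L_{i+1}\leqslant C\varepsilon$. We discard them.

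Let $s\in J$ be of type (a). At most $L_{i+1}$ levels of its tower meet $J$. So each point of the end level near $s$ makes an excursion of duration at least $\eta''/(wL_{i+1})=\eta''/(5Kf)$ among its first $L_{i+1}$, forward or backward. The regular points of this level therefore lie in $X_{i+1}$. If $s\notin X^+$, we get
$$|(X_{i+1}\setminus X^+)\cap B(s,2Mw)|\geqslant w/5.$$
Integrating in $s$ shows that such $s$ have measure at most $20\varepsilon$.

Finally, let $s\in X^+$ be regular, and let $j\leqslant2L_i$ be least with $H^js\in\Theta_J$. We have $|H^ls-s|>10Lf$ for $0<l\leqslant j$. Otherwise $H^ls$ would follow the same intervals of $H$ as $s$, and $H^{j-l}s$ would lie in $\Theta_J$. So the gate follows the orbit of $s$, without being cut and without meeting itself, to the end of the long excursion. It is thus the bottom of a tower of area at least $\eta''/(5K)$.
\end{proof}

\section{Covering the circle by towers}\label{coversec}

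Here we prove Proposition~\ref{circle}. The circle has length $1$, and $C$ now depends only on $k$. We fix a small $\rho=\rho(k)$ with $1/\rho$ an integer.

\subsection{Parameters}
Let $T_{r^0}$ be minimal. Among its first return towers over a short interval, one has area at least $1/C$. Write its bottom as $(z,z+8\ell_0)$; the number $\ell_0$ can be made arbitrarily small. Let $Q_0\subset\mathbb R^{k+2}$ be the cube of \emph{parameters} $(r,\xi_1,\xi_2)$ with
$$|r_p-r_p^0|\leqslant\ell_0,\qquad\xi_1\in[z+\ell_0,z+3\ell_0],\qquad\xi_2\in[z+5\ell_0,z+7\ell_0].$$
Write $T=T_r$ and $W_0=(\xi_1,\xi_2)$. The rotation angles do not depend on $r$. So, for every parameter, $W_0$ is the bottom of a tower $S_0$ of area at least $1/C$ that contains no break point.

The break points and $\xi_1,\xi_2$ will be called \emph{special points}. \emph{The label} of a special point is the coordinate of $Q_0$ that moves it.

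\begin{prop}\label{cover}
There is $c=c(k)>0$ with the following property, for all small $\ell_0$. For every parameter outside a set of measure at most $|Q_0|/2$ such that $T$ is minimal, the circle is covered, up to finitely many points, by at most $1/c$ towers of width at most $|W_0|$, each meeting $S_0$ in a set of measure at least $c$.
\end{prop}

This implies Proposition~\ref{circle}. Indeed, suppose that it fails. By Lemma~\ref{criterion}, there are $w_0>0$ and a set of $r$ of positive outer measure for which $T_r$ is minimal and has no such system of towers of width at most $w_0$. Taking for $r^0$ a density point of this set, and $\ell_0$ small, we contradict Proposition~\ref{cover}.

\subsection{Near connections}
For a cube $Q\subset Q_0$ with side $\ell(Q)$, put $w=100\,\ell(Q)$. \emph{A near connection in $Q$} from a special point $\beta$ to a special point $\beta'$ consists of a parameter in $Q$ and intervals $Z_j=T^jZ_0$, $0\leqslant j\leqslant m$, of length $w$, such that:
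\begin{enumerate}
\item $Z_0,\dots,Z_{m-1}$ are disjoint and contain no break point;
\item the left endpoints, or else the right endpoints, of $Z_0$ and $Z_m$ are within $\rho w$ of $\beta$ and $\beta'$ respectively.
\end{enumerate}
Its \emph{shift} $t$ is defined by $Z_m=Z_0+t$. Its \emph{defect} is $|\beta'-\beta-t|\leqslant2\rho w$.

\begin{lemm}\label{near}
The parameters having a near connection in $Q$ between points with different labels have measure at most $C\rho|Q|$. Near connections in $Q$ between points with equal labels have at most $C$ different defects.
\end{lemm}

\begin{proof}
It suffices to show that, for given $\beta$, $\beta'$ and side, the shift takes at most two values. Among three near connections take one with the largest $m$, and write $Z_j=Z_0+t_j$. Special points move by at most $w/100$ in $Q$. So, for every parameter in $Q$ and $j\leqslant m$, the map $T^j$ is the translation by $t_j$ on the middle half of $Z_0$. Hence the other two shifts are among the $t_j$, and they are less than $w/2$ from $t_m$. As $t_0,\dots,t_{m-1}$ are at least $w$ apart, at most one of them is that close to $t_m$.
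\end{proof}

\begin{lemm}\label{loop}
There is $\delta=\delta(k)>0$ with the following property. Let $0<f\leqslant\ell(Q)$, and let $b,b'$ be the two break points with a given label, in either order. Consider the parameters in $Q$ for which $T$ is minimal and there is a tower with bottom $(b-w,b)$ and top $(b'+f-w,b'+f)$. Except on a set of measure $\rho|Q|$, the interval $(b-f,b)$ is then the union of one or two intervals such that:
\begin{enumerate}
\item each is the top of a tower whose bottom lies in $B(b,w)$ and whose levels lying in $B(b,w)$ have total length at least $\delta w$;
\item if there are two, then in each of the towers their common endpoint corresponds, at some level, to $b$ or $b'$.
\end{enumerate}
The mirror image of this statement also holds.
\end{lemm}

\begin{proof}
Put $\ell=\ell(Q)$ and fix all coordinates but the one moving $b$ and $b'$. Among its values for which the tower exists, take one within $\rho\ell/2$ of their supremum. Let $T_0,b_0,b_0'$ correspond to this value, and let $T_t$ be obtained by decreasing it by $t\in(0,\ell]$.

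On $U=(b_0-3\ell,b_0)$ use the coordinate $x\mapsto(b_0-x)/(3\ell)$. Put $\bar f=f/(3\ell)$ and $s=(t+f)/(3\ell)$. Then $(b-f,b)$ becomes $(s-\bar f,s)$. Let $F$ be the inverse of the first return map of $T_0$ to $U$.

Recall that $T_t$ is $T_0$ preceded by the swap of $(b_0-t,b_0)$ and $(b_0'-t,b_0')$. These intervals lie in the bottom and in the top of the given tower over $U$. In the new coordinate they lie over $(0,s-\bar f)$ and $(\bar f,s)$. So a $T_t$-excursion from a point $y\in U$ behaves as follows.
\begin{itemize}
\item If $y>s$, it is the $T_0$-excursion from $y$.
\item If $y<s-\bar f$, it skips the tower and then follows the $T_0$-excursion from $y+\bar f$.
\item If $s-\bar f<y<s$, it passes through the tower repeatedly, losing $\bar f$ each time, and leaves along the $T_0$-excursion from the residue of $y$ in $(0,\bar f)$.
\end{itemize}
Thus the inverse of the first return map of $T_t$ to $U$ is the map $F_s=\sigma_s\circ F$ of Section~\ref{gatesec}, with gate length $\bar f$.

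Filling in the excursions turns an $F_s$-tower, read downward, into a $T_t$-tower. Two backward orbits separated at $F^{-1}(s)$ pass through $b$ and $b'$. It remains to apply Proposition~\ref{gate} with $\varepsilon=\rho/6$, and Fubini's theorem.
\end{proof}

\subsection{The exceptional parameters}
We define families of cubes $\mathcal Q_d$, $0\leqslant d\leqslant2k+2$, starting from $\mathcal Q_0=\{Q_0\}$. For each $Q\in\mathcal Q_d$ and each $i=1,\dots,2k+5$, divide $Q$ into cubes of side $\rho^{2i}\ell(Q)$. We call them \emph{test cubes}. For each test cube, and each non-zero defect $f$ of a near connection in it between points with equal labels, divide the test cube into equal cubes of side between $f/2$ and $f$. All these cubes form $\mathcal Q_{d+1}$.

By Lemma~\ref{near}, almost every parameter lies in at most $C$ test cubes, with $C$ independent of $\rho$. In each test cube we discard the parameters with a near connection between different labels. For each of its defects $f$ we also discard the exceptional sets of Lemma~\ref{loop}. Finally, we discard the null set where an orbit joins special points with different labels. The discarded measure is at most $C\rho|Q_0|\leqslant|Q_0|/2$.

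From now on we fix a remaining parameter with $T$ minimal. Then no orbit joins any two special points, or one to itself. For equal labels, such a connection would produce periodic points, by \eqref{match}.

\subsection{Cut points}
The backward orbit of a special point $\beta$ first enters $W_0$ at a point $T^{-j}\beta$. We call this \emph{a cut point} with \emph{time} $j$ and the label of $\beta$. We also count $\xi_1,\xi_2$ as cut points with time $0$. So each label has exactly two cut points. By induction on time we have:
\begin{itemize}
\item[$(*)$] if a subinterval of $W_0$ has a cut point of time $j$ as an endpoint and contains no cut point of smaller time, then $T^j$ translates it, and it does not return to $W_0$ before time $j$.
\end{itemize}

\begin{defi}
An interval $W\subset W_0$ is \emph{$c$-supported} if it is the top of a tower whose bottom lies in $W_0$ and whose levels lying in $W_0$ have total length at least $c|W_0|$.
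\end{defi}

A subinterval $W'$ of such a $W$ is $c|W'|/|W|$-supported. The tower can be extended upward as long as its top is not cut and does not return to $W_0$. Indeed, if a new level met an old one, pulling both back to the preceding visit to $W_0$ would show that two old levels meet.

\begin{lemm}\label{partition}
The interval $W_0$ can be divided into at most $C$ intervals that contain no cut points and are $1/C$-supported.
\end{lemm}

\begin{proof}
We shall define constants $c_d>0$ depending only on $k$, with $c_0=1$. \emph{A node of depth $d$} is an interval $W\subset W_0$ with the following properties.
\begin{enumerate}
\item $\ell(Q)\leqslant|W|\leqslant3\ell(Q)$ for some $Q\in\mathcal Q_d$ containing our parameter.
\item $W$ is the union of one or two $c_d$-supported intervals, its \emph{pieces}.
\item Either $W=W_0$, with one piece, or the endpoints of $W$ are the two cut points of some label $p$, and all cut points inside $W$ have larger times.
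\item If there are two pieces, then in the tower of each their common endpoint corresponds, at some level, to a break point with label $p$.
\end{enumerate}
The interval $W_0$ is a node of depth $0$. We shall divide any node into at most $2k+4$ intervals, each of which is either $c_{d+1}$-supported without cut points, or a node of depth $d+1$ with fewer cut points inside. This proves the lemma.

The cut points and the common endpoint of the pieces divide $W$ into at most $2k+4$ gaps. So we can choose a test cube of $Q$, containing our parameter, such that no gap has length in $(\rho^2w,w)$. Gaps of length at least $w$ are called \emph{long}. There is at least one. Since $w/|W|\geqslant1/C$, long gaps are $c_d/C$-supported. The maximal unions of consecutive short gaps are called \emph{clusters}. They have length at most $\rho w$.

Let $Z$ be an interval of length $w$ adjacent to a cluster. Its supporting tower extends upward until $Z$ returns to $W_0$. Say that $Z$ \emph{touches} a special point if, at some level of this tower or at the moment of return, the endpoint facing the cluster is within $\rho w$ of that point. Our parameter was not discarded, so all special points touched by $Z$ have the same label. By $(*)$, the interval $Z$ touches the special point of a cut point $y$ of the cluster whenever no cut point between $y$ and $Z$ has smaller time. We then say that $Z$ touches $y$.

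A cluster containing no cut point interior to $W$ is a piece of $W$, and needs no further treatment. For the other clusters there are three cases.

\emph{Case 1: the cluster contains an endpoint of $W$}, say the left one. The interval $Z$ on its right touches this endpoint, and also the rightmost cut point $y$ of the cluster. So they have the same label. By (3) this forces $W=W_0$, and $y$ is the second cut point with the label of $\xi_1$. The earliest cut point of the cluster other than $\xi_1$ is touched as well, so it is $y$.

Put $f=y-\xi_1$, and let $j$ be the time of $y$. By $(*)$, the map $T^j$ shifts $(\xi_1,y+w)$ by $-f$, with no earlier return to $W_0$. So $f$ is the defect of a near connection from $\xi_1$ to itself. The cluster $(\xi_1,y)$ is the top of a tower that passes through its translates by $f,2f,\dots,\lfloor w/f\rfloor f$. It is therefore $w/|W_0|$-supported, and is a node of depth $1$.

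\emph{Case 2: the cluster contains the common endpoint of the two pieces, but no endpoint of $W$.} By (4), the interval $Z$ on its right touches a break point with label $p$. It also touches the rightmost cut point of the cluster, whose label is not $p$ by (3). So this case does not occur.

\emph{Case 3: the cluster lies in the interior of a piece.} Let $y<y'$ be its endpoints and $Z,Z'$ the adjacent intervals. Then $Z$ touches $y$, $Z'$ touches $y'$, and both touch an earliest cut point of the cluster. So all three have the same label. It is the label of two break points, as $y$ and $y'$ are interior to $W_0$. The earliest cut point is thus $y$ or $y'$; up to reflection, it is $y'$. An earliest one among the rest is touched by $Z$, so it is $y$. This gives (3) for the cluster.

Let $b=T^jy'$ and $b'=T^{j'}y$ be the two break points, and put $f=y'-y$. We have $j<j'$, because $b$ and $b'$ are far apart. By $(*)$, the interval $(b-w,b)$ is the bottom of a tower with top $(b'+f-w,b'+f)$. So $f$ is one of the defects of our test cube. This gives (1) for the cluster, and Lemma~\ref{loop} applies to its image $(b-f,b)$.

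The interval $B(y',w)$ lies in a piece of $W$. By $(*)$, its supporting tower extends to a tower $\mathcal T$ with top $B(b,w)$. At least $c_d|W_0|/|W|$ levels of $\mathcal T$ lie in $W_0$. Extend each tower from Lemma~\ref{loop} downward through $\mathcal T$. The new levels do not meet $B(b,w)$, so the result is still a tower. Each of its levels in $B(b,w)$ is preceded by a separate passage through $\mathcal T$. So its levels in $W_0$ have total length at least $\delta w\,c_d|W_0|/|W|$. Removing the last $j$ levels, we see that the cluster satisfies (2) and (4), with $c_{d+1}=\delta c_d/C$. It is a node of depth $d+1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{cover}]
Extend the supporting tower of each interval from Lemma~\ref{partition} up to the last level before the return to $W_0$. By minimality, these towers cover the circle up to finitely many points. In each of them, every level lying in $W_0$ starts a full passage through $S_0$. So each meets $S_0$ in a set of measure at least $|S_0|/C$.
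\end{proof}

\section{Examples}\label{examples}

\subsection{Multiple saddles}
Keane's minimal and not uniquely ergodic exchange of four intervals~\cite{k77} has a suspension of genus two with one double saddle. Here $\mathscr K=0$, so the rel leaf is a single point. Theorem~\ref{main} therefore fails without the assumption that $\pi$ is simple. We used this assumption in Case~3 above, where it forces two near connections to close up into a single loop.

\subsection{The size of the exceptional set}
Consider Veech's skew products~\cite{v69}
$$(x,\epsilon)\mapsto\bigl(x+\alpha,\ \epsilon+\mathbf 1_{[0,\beta)}(x)\bigr)\quad\text{on}\quad\mathbb R/\mathbb Z\times\mathbb Z/2\mathbb Z.$$
The suspension has two simple saddles. Its absolute periods lie in $\mathbb Z+\mathbb Z\alpha$, and $\beta$ is the period between the saddles. For irrational $\alpha$ and $\beta\notin\mathbb Z+\mathbb Z\alpha$ the map is minimal.

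Let $p_j/q_j$ be the convergents of $\alpha$, and $\theta_j=q_j\alpha-p_j$. Choose $\alpha$ with $q_{j+1}=2^jq_j+q_{j-1}$. Modulo $2$, the indicator of an arc of length $2|\theta_j|$ is the coboundary of the indicator of a tower of area $q_j|\theta_j|<2^{-j}$. As in~\cite{v69}, the Borel--Cantelli lemma shows that the map is not ergodic for
$$\beta=\sum_{j\geqslant j_0}2m_j\theta_j\bmod1,\qquad m_j\in\mathbb Z,\quad0\leqslant m_j\leqslant2^j/j^2.$$
For large $j_0$, the $j$th stage of this Cantor set consists of $q_{j+1}^{1-o(1)}$ parts of equal weight, at least $|\theta_j|\asymp1/q_{j+1}$ apart. Also $q_{j+1}=q_j^{1+o(1)}$. By the mass distribution principle, the set has Hausdorff dimension $1$. So ``almost every'' in Theorem~\ref{main} cannot be improved to a bound on the dimension of the exceptional set.

\begin{rema}
Theorem~\ref{restr} describes the minimal components in a rich family. It does not say how often the whole transformation is minimal, and so does not decide Conjectures~2 and~3 of~\cite{ds}. Likewise, Theorem~\ref{stable} concerns almost every minimal point of a leaf, not each one.
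\end{rema}

\end{document}
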